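# The 2-factor Hamiltonian conjecture for girth six and for large girth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Funk, Jackson, Labbate and Sheehan conjectured that every cubic bipartite graph whose 2-factors are all Hamiltonian cycles is built from $K_{3,3}$ and the Heawood graph by star products. The conjecture reduces to cyclically 4-edge-connected graphs, for which girth 4 was the only value of the girth that had been settled. We settle girth 6 and every girth from 24 on. We also show that every bridgeless cubic graph of large girth $g$ has a 2-factor with at least $1.1^g$ cycles. Finally, we answer a question of Diwan: any two edges of a connected cubic bipartite graph lie on the same cycle of some 2-factor.

## 1. Introduction

A graph is *2-factor Hamiltonian* if each of its 2-factors is a Hamiltonian cycle. A *star product* of two cubic graphs is formed by deleting a vertex from each and joining the two triples of former neighbours by a matching. The central problem on disconnected 2-factors is the following conjecture from 2003.

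**Conjecture (Funk, Jackson, Labbate, Sheehan [5]).** Every 2-factor Hamiltonian cubic bipartite graph is obtained from $K_{3,3}$ and the Heawood graph by repeated star products.

In this paper a *brace* is a connected cubic bipartite graph in which every edge cut with at least two vertices on each side has at least four edges. Equivalently, it is cyclically 4-edge-connected. The following results were known.

* Every 2-factor Hamiltonian cubic bipartite graph is obtained by star products from 2-factor Hamiltonian braces, which are minors of it. The conjecture is equivalent to the statement that $K_{3,3}$ and the Heawood graph are the only such braces [5, 6, 8].
* The only such brace of girth 4 is $K_{3,3}$ (Labbate [8]; see also [5]).
* Every planar bridgeless cubic graph on at least six vertices has a disconnected 2-factor (Diwan [3], with refinements in [4]).
* The Heawood graph is the only Pfaffian 2-factor Hamiltonian brace, because all other Pfaffian braces have girth 4 (Gorsky, Johanni and Wiederrecht [6]).
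* By computer search, the conjecture holds up to 42 vertices, and up to 52 vertices for girth at least 8 [1].

To my knowledge, no value of the girth above 4 had been settled, and no upper bound on the girth of a 2-factor Hamiltonian cubic graph was known. We prove the following.

**Theorem 1.** The only 2-factor Hamiltonian braces of girth at most 6 are $K_{3,3}$ and the Heawood graph.

**Theorem 2.** Every cubic bipartite graph of girth at least 24 has a disconnected 2-factor.

**Theorem 3.** For all sufficiently large $g$, every bridgeless cubic graph of girth at least $g$ has a 2-factor with at least $1.1^g$ cycles.

Thus 2-factor Hamiltonian bridgeless cubic graphs have bounded girth, whether or not they are bipartite. Theorem 3 is best possible up to the base of the exponential, since there are bridgeless cubic graphs of girth at least $g$ on $2^{O(g)}$ vertices.

Diwan [4] proved the next statement for planar bipartite graphs and suggested that planarity might be unnecessary.

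**Theorem 4.** Any two edges of a connected cubic bipartite multigraph lie on the same cycle of some 2-factor.

Theorem 1 has the following consequences.

**Corollary 5.**

(a) The conjecture is equivalent to Theorem 2 with 24 replaced by 8.

(b) Each surface contains only finitely many 2-factor Hamiltonian braces.

(c) Given the computation in [1], the conjecture holds for all graphs of Euler genus at most 8.

*Proof.* By induction, an iterated star product of copies of $K_{3,3}$ and the Heawood graph has a cycle of length at most 6 avoiding any prescribed vertex. With Theorem 1, this gives (a).

By Euler's formula, a connected cubic graph of girth at least 8 and Euler genus $\gamma$ has at most $8(\gamma-2)$ vertices. This gives (b). For $\gamma\le 8$ the bound is at most 48, which gives (c). ∎

We do not prove the whole conjecture. It remains open for braces of girth $8,10,\dots,22$.

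**Methods.** Theorem 1 combines Hall's theorem with the classical Kempe-chain exchange. For Theorems 2 and 3, the difficulty is that large girth does not prevent small edge cuts. Extension results that assume high cyclic connectivity, such as those of Lukoťka and Rollová [10], therefore do not apply. We pass instead to a minimal vertex set with small boundary, in the spirit of the expander extraction of Komlós and Szemerédi [7], and find suitable cycles deep inside it.

## 2. Notation

Graphs are finite and, except where stated, simple. Let $G$ be cubic with vertex set $V$, and let $S\subseteq V$. Write $\partial S$ for the set of edges with exactly one end in $S$, called the *inner end*, and put $d(S)=|\partial S|$. For disjoint sets $S,T$, let $e(S,T)$ be the number of edges between them. The *girth of $S$* is the girth of $G[S]$.

The 2-factors of $G$ are the complements of its perfect matchings.

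If $G$ is bipartite, its colour classes are $W$ (white) and $B$ (black). Let $d_W(S)$ and $d_B(S)$ count the edges of $\partial S$ with white and black inner end, respectively. Then
$$3|S\cap B|-3|S\cap W|=d_B(S)-d_W(S).\tag{1}$$

## 3. Proof of Theorem 1

Let $G$ be a 2-factor Hamiltonian brace with $n$ vertices of each colour. For a set $X$ inside one colour class, (1) gives $d(X\cup N(X))=3(|N(X)|-|X|)$. Hence
$$|N(X)|\ge |X|+2\qquad\text{whenever } 1\le |X|\le n-2.\tag{2}$$
By Hall's theorem, any two disjoint edges therefore extend to a perfect matching.

**Lemma 6.** If $d(S)=4$, then $|S|=2$ or $|V\setminus S|=2$.

*Proof.* By (1), $d_B(S)=d_W(S)=2$, and $S$ has equally many vertices of each colour. Suppose that both sides have at least four vertices. Then $\partial S$ is a matching, since otherwise moving one vertex across would give a forbidden cut with at most three edges.

Extend the two edges of $\partial S$ with black inner ends to a perfect matching. As $S$ is balanced, this matching contains the other two edges of $\partial S$ as well. Its complement is disconnected, a contradiction. ∎

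**Girth 4.** We include the short argument. Let $w_1,w_2$ be the white vertices of a 4-cycle, and let $u_1,u_2$ be their neighbours off the cycle. If $u_1\ne u_2$, a perfect matching containing $w_1u_1$ and $w_2u_2$ leaves the 4-cycle as a component of a 2-factor, which is impossible. So $|N(\{w_1,w_2\})|=3$. By (2), $n=3$ and $G=K_{3,3}$.

From now on $G$ has girth 6. Let $C$ be a 6-cycle with white vertices $w_1,w_2,w_3$ and black vertices $b_1,b_2,b_3$, where $w_\alpha b_\beta$ is an edge exactly when $\alpha\ne\beta$. Denote the edges leaving $C$ by
$$p_\alpha=w_\alpha u_\alpha,\qquad q_\alpha=b_\alpha v_\alpha\qquad(\alpha=1,2,3).$$
The six vertices $u_\alpha,v_\alpha$ are distinct and lie off $C$.

### Step 1. The hexagon splits the graph

No perfect matching contains $p_1,p_2,p_3$, since its complement would contain $C$. By Hall's theorem there is a set $X\subseteq W\setminus\{w_1,w_2,w_3\}$ with
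$$|N(X)\setminus\{u_1,u_2,u_3\}|<|X|.$$
By (2), $|N(X)|=|X|+2$ and $u_1,u_2,u_3\in N(X)$.

We claim that no $b_\alpha$ lies in $N(X)$. Otherwise $X^*=X\cup\{w_1,w_2,w_3\}$ has at most $|X^*|+1$ neighbours, so (2) gives $|X|\ge n-4$. There are $n-|X|-2$ black vertices with all their neighbours in $W\setminus X$. If $|X|=n-3$, one black vertex is adjacent to $w_1,w_2,w_3$. If $|X|=n-4$, two black vertices have all their neighbours in a set of size four. Both cases give a 4-cycle, which proves the claim.

Put $A=X\cup N(X)$ and $A'=V\setminus(A\cup V(C))$. Since $d(A)=6$, there are exactly three edges $e_1,e_2,e_3$ between $A$ and $A'$, and
$$\partial A=\{e_1,e_2,e_3,p_1,p_2,p_3\},\qquad \partial A'=\{e_1,e_2,e_3,q_1,q_2,q_3\}.$$
All inner ends are black for $A$ and white for $A'$.

By (1), $A'$ has two more white vertices than black ones. It contains $v_1,v_2,v_3$, so $X'=A'\cap B$ is nonempty. Then (2) gives $A'=X'\cup N(X')$. Thus $A$ and $A'$ play symmetric roles, with the colours exchanged.

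### Step 2. States and an exchange rule

Regard the edges of $\partial A$ as dangling edges of $G[A]$. For distinct $x,y\in\partial A$, an *$xy$-state* of $A$ is a set consisting of $x$, $y$ and some edges of $G[A]$ that covers each vertex of $A$ exactly once.

By (2) and Hall's theorem, $X$ can be matched onto $N(X)$ minus any two vertices. So an $xy$-state exists if and only if $x$ and $y$ have different inner ends.

The edges outside a state form some cycles and two paths. The paths pair up the other four edges of $\partial A$, and we say that the state *links* these pairs.

> **(K)** Let $x,y,x',y'\in\partial A$ be distinct. If some $xy$-state does not link $x'$ with $y'$, then some $x'y'$-state does not link $x$ with $y$.

To prove this, colour the given state 0, and colour the remaining cycles and paths alternately 1 and 2. Since $x'$ and $y'$ lie on different paths, we can give both colour 1.

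All inner ends are black, so a path that starts and ends with an edge of $\partial A$ has an even number of edges. Hence the remaining two edges of $\partial A$ have colour 2, and colour class 1 is an $x'y'$-state. The paths of this state alternate between colours 0 and 2 and again have even length. So they do not link $x$ with $y$, both of which have colour 0. This proves (K).

The same definitions and facts apply to $A'$.

### Step 3. Gluing states

Let $\{i,j,k\}=\{1,2,3\}$.

> **(G1)** If an $e_ie_j$-state of $A$ links $e_k$ with $p_\alpha$, and an $e_ie_j$-state of $A'$ links $e_k$ with $q_\beta$, then $\alpha=\beta$.

Otherwise, combine the two states with the perfect matching of $C$ that avoids $w_\alpha b_\beta$. This is a perfect matching of $G$. Its complement has a cycle through $e_k,p_\alpha,w_\alpha b_\beta,q_\beta$ that misses four vertices of $C$, a contradiction.

> **(G2)** Given an $e_kp_\alpha$-state of $A$ and an $e_kq_\alpha$-state of $A'$, neither links $e_i$ with $e_j$.

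Let $\{\alpha,\beta,\gamma\}=\{1,2,3\}$. The two states, together with $w_\beta b_\gamma$ and $w_\gamma b_\beta$, form a perfect matching. Its complement contains the path with edges $p_\beta,\ w_\beta b_\alpha,\ b_\alpha w_\gamma,\ p_\gamma$. If the state of $A$ linked $e_i$ with $e_j$, it would also link $p_\beta$ with $p_\gamma$ and close a non-Hamiltonian cycle. The argument for $A'$ is symmetric.

### Step 4. One side is a claw

Fix $k$. Call $\alpha$ *free* if $e_k$ is incident with neither $u_\alpha$ nor $v_\alpha$. At least one index is free. For each free $\alpha$, both states in (G2) exist. Then (K) gives an $e_ie_j$-state of $A$ that does not link $e_k$ with $p_\alpha$, and an $e_ie_j$-state of $A'$ that does not link $e_k$ with $q_\alpha$.

In particular, both sides have $e_ie_j$-states, so $e_1,e_2,e_3$ are pairwise disjoint. By (G1), there is an index $\varphi(k)$ with the following property:
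$$\text{every } e_ie_j\text{-state links } e_k \text{ with } p_{\varphi(k)} \text{ (in } A\text{) or with } q_{\varphi(k)} \text{ (in } A'\text{)}.\tag{3}$$
By the previous paragraph, $\varphi(k)$ is not free. So each $e_k$ is incident with $u_{\varphi(k)}$ or $v_{\varphi(k)}$.

By symmetry, we may assume that two of the edges $e_k$ are incident with vertices $u_\alpha$ and $u_\beta$, which are necessarily distinct. Each of these two vertices has exactly one neighbour in $A$, so $d(A\setminus\{u_\alpha,u_\beta\})=4$. Lemma 6 gives $|A|=4$. Thus $G[A]$ is a claw, with some centre $z$ and leaves $u_1,u_2,u_3$.

Renumber the edges $e_k$ so that $e_k$ is incident with $u_k$. The $e_ie_j$-state of $A$ contains $zu_k$ and links $e_k$ with $p_k$. Hence $\varphi(k)=k$.

### Step 5. The other side is a claw

Suppose that $e_1$ is not incident with $v_1$. Then $A'$ has an $e_1q_1$-state. By (K) and (3), this state links $e_2$ with $e_3$. So it does not link $e_2$ with $q_3$.

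By (K), there is an $e_2q_3$-state $M'$ of $A'$ that does not link $e_1$ with $q_1$. Since $A$ has an $e_2p_3$-state, (G2) shows that $M'$ does not link $e_1$ with $e_3$ either. Therefore $M'$ links $e_1$ with $q_2$, and $e_3$ with $q_1$.

Now consider the perfect matching
$$M'\cup\{p_1,\ zu_3,\ w_2b_1,\ w_3b_2\}.$$
Its complement contains the edges $e_3,p_3,w_3b_1,q_1$ and the path of $A'$ from $q_1$ to $e_3$. These form a cycle that misses $z$, a contradiction.

So $e_1$ is incident with $v_1$, and by symmetry each $e_k$ is incident with $v_k$. The argument of Step 4 now gives $|A'|=4$. Thus $G$ is a cubic graph of girth 6 on 14 vertices, and the only such graph is the Heawood graph. ∎

## 4. Tools for large girth

In this section $G$ is any cubic graph.

**The Moore bound.** Alon, Hoory and Linial [2] proved that a graph with average degree at least $D\ge2$ and girth at least $2m$ has at least $2\sum_{j=0}^{m-1}(D-1)^j$ vertices. The average degree of $G[S]$ is $3-d(S)/|S|$. So if $S\neq\emptyset$ has girth at least $2m$ and $d(S)\le x|S|$, where $0\le x<1$, then
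$$|S|\ge 2\,\frac{(2-x)^m-1}{1-x}.\tag{4}$$

**Dense sets.** Call a nonempty set $S$ *$\theta$-dense* if $d(S)\le\theta$ and $d(S)\le|S|/3$. Such a set contains a cycle.

**Lemma 7.** Let $H$ be an inclusion-minimal $\theta$-dense set, and suppose that $|H|\ge 6d(H)$. Let $\emptyset\ne Y\subseteq H$ with $|Y|\le|H|/2$, and put $e=e(Y,H\setminus Y)$. Then:

(a) $e(Y,V\setminus H)<e$;

(b) if $e\le\theta/2$, then $|Y|<6e$.

*Proof.* If (a) fails, then $d(H\setminus Y)\le d(H)$ and $|H\setminus Y|\ge3d(H)$. So $H\setminus Y$ is $\theta$-dense, contrary to minimality.

In (b), part (a) gives $d(Y)<2e\le\theta$. Since $Y$ is not $\theta$-dense, $|Y|<3d(Y)<6e$. ∎

**Deleting a neighbourhood.** For any vertex set $D$ and $j\ge1$, at most $2^{j-1}d(D)$ vertices are at distance exactly $j$ from $D$. So the set $D^{>r}$ of vertices at distance greater than $r$ from $D$ satisfies
$$|D^{>r}|\ge|V\setminus D|-(2^r-1)d(D),\qquad d(D^{>r})\le2^rd(D).\tag{5}$$
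Here $\emptyset^{>r}=V$.

**Clear cycles.** Let $C$ be a union of disjoint cycles. *Level $j$* is the set of vertices at distance $j$ from $C$. Call $C$ *$r$-clear* if both of the following hold:

* each vertex of levels $1,\dots,r$ has exactly one neighbour in the previous level;
* no edge outside $C$ joins two vertices of the same level $j<r$.

In that case each vertex of $C$ has one *child* (a neighbour in the next level), and each vertex of levels $1,\dots,r-1$ has two children.

**Lemma 8.** Suppose that levels $0,\dots,r$ lie in a set of girth at least $g$. Suppose also that the cycles of $C$ have lengths less than $2g-4r$ and pairwise distances greater than $2r$. Then $C$ is $r$-clear.

*Proof.* The hypothesis on lengths implies $g>2r$. If $C$ is not $r$-clear, follow shortest paths back to $C$ from the offending vertex or edge. Within levels $0,\dots,r$, this gives one of two things. The first is a cycle of length at most $2r$, which is impossible. The second is a path of length at most $2r$ that joins distinct vertices of $C$ and has no edge or inner vertex in $C$. Its ends lie on the same cycle of $C$, and with the shorter arc it forms a cycle of length less than $g$, which is also impossible. ∎

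Let $C$ be $r$-clear with $r\ge2$, and let $L$ be its total length. Write $G_C$ for the graph obtained by deleting levels 0 and 1. We call the $2L$ vertices of level 2 *sources*. Sources have degree 2 in $G_C$, and all other vertices of $G_C$ have degree 3.

The edges between levels 0 and 1 match those two levels. Hence:
$$\text{if } G_C \text{ has a perfect matching, then } C \text{ is contained in a 2-factor of } G.\tag{6}$$

## 5. Proof of Theorem 2

For $i\ge0$ put
$$m_i=8+4\cdot2^i,\qquad g_i=2m_i,\qquad \theta_i=113\cdot16^i.$$
Then $g_0=24$ and $g_{i+1}=2g_i-16$. Call a set *$i$-good* if it is $\theta_i$-dense and has girth at least $g_i$.

**Lemma 9.** Every $i$-good set $S$ satisfies $|S|>63\,d(S)$.

*Proof.* Suppose not. Then $x=d(S)/|S|$ lies in $[1/63,1/3]$. The function $\psi_m(x)=2x(2-x)^m$ is log-concave, so its minimum on this interval is at an endpoint. Direct calculation gives
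$$\psi_{12}(1/63)>118,\quad\psi_{12}(1/3)>306,\quad\psi_{16}(1/63)>1831,\quad\psi_{16}(1/3)>2363.$$
Since $\theta_0=113$ and $\theta_1=1808$, we get $\psi_{m_i}(x)>\theta_i$ for $i=0,1$. Each further increase of $i$ multiplies $\psi_{m_i}(x)$ by at least $(5/3)^8>16$, so the inequality holds for all $i$.

In particular $x(2-x)^{m_i}\ge1$, and so (4) gives $|S|\ge2(2-x)^{m_i}$. Then $d(S)=x|S|\ge\psi_{m_i}(x)>\theta_i$, a contradiction. ∎

Let $G$ be cubic and bipartite, of girth at least 24. The set $V$ is 0-good. Choose $i$ as large as possible such that an $i$-good set exists; there is a largest one because good sets contain cycles. Let $H$ be a minimal $i$-good set, and write $m=m_i$. Subsets of $H$ inherit the girth condition, so by Lemma 9 we can apply Lemma 7 to $H$ with $\theta=\theta_i$.

**Choosing the cycle.** Let $H'=(V\setminus H)^{>4}$. By (5) and Lemma 9,
$$d(H')\le16\,d(H)\le\theta_{i+1},\qquad |H'|\ge|H|-15\,d(H)>48\,d(H)\ge3\,d(H').$$
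So $H'$ is $\theta_{i+1}$-dense. By the choice of $i$, it contains a cycle $C$ of length $L<g_{i+1}=2g_i-16$. As $L$ is even, $L\le4m-18$.

Levels $0,\dots,4$ of $C$ lie in $H$, so $C$ is 4-clear by Lemma 8. In particular $C$ is not Hamiltonian. By (6), it suffices to show that $G_C$ has a perfect matching. Suppose it does not.

**Choosing a Hall obstruction.** In the rest of this proof, neighbourhoods are taken in $G_C$. This graph has equally many vertices of each colour, so some white set $X$ has $|N(X)|<|X|$. The black set $X'=(B\cap V(G_C))\setminus N(X)$ also has $|N(X')|<|X'|$.

The sets $X\cup N(X)$ and $X'\cup N(X')$ are disjoint, so one of them contains at most half of $H$. Exchanging the colours if necessary, assume that
$$Z=X\cup N(X),\qquad Y=Z\cap H,\qquad |Y|\le|H|/2.$$

Let $t$ be the number of sources in $X$. There are $L$ white sources, so $t\le L$. The only edges of $G$ that leave $Z$ from a white vertex are the $t$ edges from these sources to level 1. By (1), $d_B(Z)\le t-3$. In particular $t\ge3$ and $Y\ne\emptyset$.

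Let $a$ be the number of edges from $Y\cap B$ to $H\setminus Y$, and let $b=e(Y,V\setminus H)$. Then $a\le t-3$ and $e(Y,H\setminus Y)=t+a$. Lemma 7(a) gives $b\le t+a-1$. Therefore
$$d(Y)=t+a+b\le4t-7\le16m-79\le\theta_i.\tag{7}$$

**The obstruction is dense.** The $2t$ children of the sources in $X$ lie in $Y$. Their $4t$ children are distinct white vertices of $H$, and at most $a$ of these lie outside $Y$. So
$$|Y\cap W|\ge t+4t-a\ge4t.$$
By (1),
$$3|Y\cap B|-3|Y\cap W|\ge a-(t+b)\ge-2t.$$
It follows that $|Y|\ge22t/3$. With (7), this gives $d(Y)\le\frac6{11}|Y|$. Now (4) yields
$$|Y|\ge\tfrac{22}{5}\big((16/11)^m-1\big)\ge3(16m-79)\ge3\,d(Y).$$
For the middle inequality, at $m=12$ the left side exceeds 390 and the right side is 339. Each increase of $m$ by one adds more than 48 to the left side.

So $Y$ is an $i$-good proper subset of $H$, a contradiction. ∎

## 6. Proof of Theorem 3

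We use two standard facts [9].

* Every edge of a bridgeless cubic multigraph lies in a perfect matching.
* (Gallai–Edmonds.) If a graph of even order has no perfect matching, then deleting some vertex set $A$ leaves at least $|A|+2$ factor-critical components.

A factor-critical graph has odd order. If it has more than one vertex, it has minimum degree at least 2.

Put $\Lambda=2^{81}$. Let $g$ be even, and let $k\ge1$ be an integer with
$$(5/3)^{g/4}\ge kg\Lambda^4.\tag{8}$$
We show that every bridgeless cubic graph $G$ of girth at least $g$ has a 2-factor with at least $k$ cycles. This proves the theorem, because $(5/3)^{1/4}>1.13$. Note that (8) implies $g>320$.

### Step 1. Removing cuts of size at most three

We may assume that $G$ is connected. Choose a minimal set $S_0$ with $|S_0|\ge2$ and $d(S_0)\le3$. The complement of a vertex has these properties, so $S_0\ne V$.

The set $S_0$ contains a cycle, so $|S_0|\ge g$. Also $d(S_0)=3$ and the three inner ends are distinct, since otherwise we could delete an inner end from $S_0$.

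Identify $V\setminus S_0$ to a single vertex, discarding loops. By minimality, every cut with at most three edges in the resulting cubic graph has a single vertex on one side. Each perfect matching of this graph extends to $G$, by the first fact applied to $G$ with $S_0$ identified to a vertex.

We replace $G$ by this new graph. It suffices to find a 2-factor with $k$ cycles inside $S_0$.

### Step 2. Choosing the region

For $i,j\ge0$ put
$$g_i=160+2^i(g-160),\qquad\theta_j=kg\Lambda^{j+1}.$$
Then $g_{i+1}=2g_i-160$ and $(i+1)g/2\le g_i\le2^ig$. In this section, a set $S\subseteq S_0$ is *$j$-good* if

* $S$ is $\theta_j$-dense,
* $S$ has girth at least $g_{\lfloor j/2\rfloor}$, and
* $G[S]$ is bipartite when $j$ is odd.

The set $S_0$ is 0-good. Choose $j$ as large as possible such that a $j$-good set exists, and let $H$ be a minimal one. Write $i=\lfloor j/2\rfloor$ and $\theta=\theta_j$. By (4) and (8),
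$$|H|\ge(5/3)^{g_i/2}\ge(kg\Lambda^4)^{i+1}\ge\Lambda^2\theta.$$
Subsets of $H$ inherit the last two conditions above. So Lemma 7(b) gives, for $Y\subseteq H$,
$$|Y|\le6\,e(Y,H\setminus Y)\quad\text{if } |Y|\le|H|/2\text{ and } e(Y,H\setminus Y)\le\theta/2.\tag{9}$$

### Step 3. Choosing the cycles

We choose $k$ cycles in $H$ one at a time, each of length less than $g_{i+1}$. Their total length will be less than $kg_{i+1}\le2\theta/\Lambda$.

At each stage, let $D$ consist of $V\setminus H$ and the vertices of the cycles already chosen. Then $d(D)\le2\theta$. By (5) and the bound on $|H|$, the set $D^{>80}$ is $\Lambda\theta$-dense. It is not $(2i+2)$-good, because $2i+2>j$. So it contains a cycle of length less than $g_{i+1}$, which we take as the next cycle.

Let $C$ be the union of the $k$ cycles, and let $L\le2\theta/\Lambda$ be its total length. Levels $0,\dots,40$ lie in $H$, and $C$ is 40-clear by Lemma 8. Every cut to which we apply (9) below has at most $12L\le\theta/2$ edges.

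The graph $G_C$ has even order. By (6), we may suppose for a contradiction that it has no perfect matching.

### Step 4. The obstruction

Take the factor-critical components given by the Gallai–Edmonds theorem, and discard one that has the largest intersection with $H$. Among the rest, choose a minimal family $\mathcal K$ whose set $Z$ of outside neighbours in $G_C$ satisfies $|Z|<|\mathcal K|$. Each member of $\mathcal K$ contains at most half of $H$. By minimality, each vertex of $Z$ is adjacent to at least two members.

Let $T$ be the union of the one-vertex members of $\mathcal K$, and let $Q$ be the union of the other members. Put $U=T\cup Q\cup Z$. Both $G[U]$ and $G[Q]$ have all degrees at least 2. Define three numbers:

* $t\le2L$ is the number of sources in $T\cup Q$;
* $p=3|Z|-e(Z,T\cup Q)$ counts the edge ends at $Z$ whose edge does not go to $T\cup Q$;
* $q$ is the sum of $d(K)$ over the members $K\subseteq Q$.

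Every edge leaving a member of $\mathcal K$ goes to $Z$ or to level 1. Hence $\sum_{K\in\mathcal K}d(K)=t+3|Z|-p$, and so
$$p+\sum_{K\in\mathcal K}(d(K)-3)\le t-3.$$
For a member $K\subseteq Q$, the number $d(K)$ is odd, and it is at least 5 by Step 1. Thus $d(K)-3\ge\frac25d(K)$, and
$$p+\tfrac25q\le t-3.\tag{10}$$
In particular $t\ge3$, $p+q<5L$, and $d(U)\le t+p<2t$.

Every vertex of $U$ in levels $2,\dots,39$ has a child in $U$. Therefore $|U\cap H|\ge39t>6\,d(U)$. By (9), $U$ contains more than half of $H$. Applying (9) to $H\setminus U$, and to $K\cap H$ for each member $K\subseteq Q$, gives
$$|H\setminus U|\le24L,\qquad|Q\cap H|\le30L.\tag{11}$$

Delete these two sets from $H$, together with the vertices of $Z$ that have a neighbour in $Z$. There are at most $p<2L$ of the latter, so at most $56L$ vertices are deleted. The remaining set is $\theta_{j+1}$-dense and induces a bipartite graph, with colour classes inside $T$ and $Z$. If $j$ were even, this set would be $(j+1)$-good. So $j$ is odd, and $G[H]$ itself is bipartite.

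### Step 5. Comparing the two bipartitions

Colour $G[H]$ properly in white and black. There are $L$ sources of each colour. Let $P$ consist of the white vertices of $T\cap H$ and the black vertices of $Z\cap H$. By (11), after exchanging the colours if necessary,
$$|P|\ge(|H|-54L)/2>42L.$$

An edge from $P$ to $H\setminus P$ is of one of two kinds.

* Its end in $P$ lies in $T$. Then its other end is black and not in $Z$, so the edge joins a source to level 1.
* Its end in $P$ lies in $Z$. Then its other end is white and not in $T$, so the edge is counted by $p$ or by $q$.

Hence $e(P,H\setminus P)\le t+p+q\le7L$. By (9), $|P|>|H|/2$.

Let $Y$ be $H\setminus P$ with levels 0 and 1 removed, and let $s$ be the number of sources in $Y$. A source in $T\cup Q$ is white or lies in $Y$, so $t\le L+s$. At least $L-s$ black sources lie in $P$, and hence in $Z$. Each of them contributes 1 to $p$ through its edge to level 1.

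Every edge between $P$ and $Y$ is of the second kind. Give such an edge weight $\frac25$ if it has an end in $Q$, and weight 1 otherwise. By (10), the total weight is at most
$$p+\tfrac25q-(L-s)\le2s-3.\tag{12}$$

Call a source in $Y$ *deep* if one can reach level 40 from it inside $Y$ by repeatedly passing to a child. Otherwise call it *shallow*. Let $h$ be the number of deep sources.

The component of $G[Y]$ containing a shallow source consists of that source and some of its descendants, all at levels less than 40. A vertex of greatest level in this component has both children in $P$. It is not in $Q$, because every vertex of $Q$ has two neighbours in $Q$. So each of the $s-h$ components with a shallow source sends weight at least 2 to $P$.

Let $Y^*$ be $Y$ with these components removed. By (12),
$$\tfrac25\,e(Y^*,P)\le2h-3.$$
So $h>0$ and $e(Y^*,P)<5h$. The only other edges from $Y^*$ to $H\setminus Y^*$ are the $h$ edges from deep sources to level 1. Thus $e(Y^*,H\setminus Y^*)<6h$, and (9) gives $|Y^*|\le36h$.

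But the deep sources start disjoint paths in $Y^*$ with 39 vertices each, so $|Y^*|\ge39h$. This contradiction completes the proof. ∎

## 7. Proof of Theorem 4

Let the two edges be $e=bw$ and $f=b'w'$, where $b,b'$ are black. If they share an end, take a proper 3-edge-colouring, which exists by König's theorem, and use the two colour classes containing $e$ and $f$. So assume that $e$ and $f$ are disjoint.

Form a cubic bipartite multigraph $G'$ by replacing $e,f$ with $e'=bw'$ and $f'=b'w$. We claim that $G'$ has a perfect matching containing $e'$ but not $f'$.

Suppose not. Then Hall's theorem gives a white set $X$ with $|N(X)|<|X|$ in the graph $G'-b-w'-f'$. Put $Z=X\cup N(X)$. In $G'$, the only edges that can leave $Z$ from a white vertex are $f'$ and the two edges at $b$ other than $e'$. By (1), $d_W(Z)\ge d_B(Z)+3$. So all three of these edges leave $Z$ from white vertices, and no other edge leaves $Z$.

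It follows that $S=Z\cup\{b\}$ contains $b$ and $w$, contains neither $b'$ nor $w'$, and has boundary $\{e',f'\}$ in $G'$. Then $S$ has empty boundary in $G$, contradicting connectedness. This proves the claim.

Colour this perfect matching 1, and colour the complementary cycles alternately 2 and 3, so that $f'$ has colour 2. In $G-e-f$, the edges coloured 1 or 2 form a spanning collection of cycles and two paths, whose ends are $b,w,b',w'$.

The path at $b$ starts with colour 2, and the path at $w$ starts with colour 1. A path from $b$ to $w$ would have odd length, so it would start and end with the same colour. Hence $b$ and $w$ lie on different paths. Adding $e$ and $f$ joins the two paths into a single cycle and gives the required 2-factor. ∎
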